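\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{indentfirst,amsmath,amsthm,amssymb,a4wide}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\hh{{\mathcal H}}
\def\kk{{\mathcal K}}
\def\dd{{\mathcal D}}
\def\xx{{\mathcal X}}
\def\one{{\mathbf 1}}
\def\diff{{{\rm Diff}^+(S^1)}}
\def\vect{{\rm Vect}}
\def\Exp{{\rm Exp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Local equivalence of highest weight representations of $\diff$ from a mean value formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Weiner says that two irreducible positive energy representations $U_{c,h}$ and $U_{\tilde c,\tilde h}$ of $\diff$ are locally equivalent exactly when $c=\tilde c$. Its proof divides the admissible pairs into three regions, each needing a different argument. We give one short argument that covers them all. Conformal welding and the mean value property of holomorphic functions express the vacuum state of a half circle as an explicit integral of matrix elements of $U_{c,h}$. This yields a nonzero local intertwiner, and positivity of the energy then leads to a unitary one. No coset construction, no free field realization and no previously known case of the theorem is used.
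\end{abstract}

\section{Introduction}

To each admissible pair of a central charge $c>0$ and a highest weight $h\geq 0$ belongs an irreducible projective unitary representation $U_{c,h}$ of the group $\diff$ of orientation preserving diffeomorphisms of the unit circle. Different pairs give inequivalent representations, but the difference need not be visible in a part of the circle. For an open, nonempty, nondense interval $I\Subset S^1$, let
\[
G_I=\{\gamma\in\diff \mid \gamma(z)=z \text{ for all } z\notin I\}.
\]
One calls $U_{c,h}$ and $U_{\tilde c,\tilde h}$ {\it locally equivalent} if for each such $I$ some unitary $W_I$ satisfies
\begin{equation}\label{loceq}
W_I\,U_{c,h}(\gamma)\,W_I^*=U_{\tilde c,\tilde h}(\gamma)\qquad(\gamma\in G_I)
\end{equation}
as an equation between projective unitaries. The notion matters in conformal field theory because the superselection sectors of the Virasoro net ${\rm Vir}_c$ are given by those $U_{c,h}$ that are locally equivalent to the vacuum representation $U_{c,0}$; see \cite{Carpi}.

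Local equivalence holds if and only if $c=\tilde c$. This was established in three stages. For $c<1$ it is deduced from the coset construction of Goddard, Kent and Olive \cite{GKO} and the local theory of loop groups, as explained in \cite[Section 2.4]{Carpi}. For $c\geq 1$ and $h\geq\frac{c-1}{24}$, Buchholz and Schulz-Mirbach \cite{BSM} obtained it by realizing the stress-energy field in terms of the U(1) current. Weiner \cite{Weiner} settled the remaining region $0<h<\frac{c-1}{24}$ by reducing it to the second case. His reduction continues expectation values analytically in $h$, enlarges the domain of this continuation with tensor products, and makes further continuations in the flow parameters using the lower bounds of \cite{FH05}. We know of no other proof of the full statement.

Here all admissible pairs are treated at once, by means of a single identity. Let $A_h$ be a product of exponentials of the stress-energy field in $U_{c,h}$, with test functions supported in the right half circle, and let $A_0$ be the same product in the vacuum representation. We show that
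\begin{equation}\label{main}
\langle\Omega,A_0\Omega\rangle=\frac{4^h}{\pi}\int_{-\pi/2}^{\pi/2}e^{2ih\varphi}\,\langle\psi_{-\varphi},A_h\psi_\varphi\rangle\,d\varphi,
\end{equation}
where $\Omega$ is the vacuum vector and $\psi_\varphi$ is the normalization of $e^{i\tan(\varphi/2)L_{-1}}\Psi$, with $\Psi$ the highest weight vector of $U_{c,h}$. The idea is to move the two insertions of $\Psi$ from $0$ and $\infty$ to the points $a$ and $1/a$. The normalized expectation of $A_h$ then continues analytically across the left half circle and is symmetric in the two points. When they meet at $a=-1$ it becomes the vacuum expectation, and (\ref{main}) is the mean value property at that point. The theorem follows from (\ref{main}) by a short argument with intertwiners.

Apart from the basic properties of the representations $U_{c,h}$, we quote two results: the classical conformal welding theorem, and the type III property of the local algebras in the {\it vacuum} representation, which is also used in \cite{Weiner}. The plan of writing a state of one representation as a matrix element of another by analytic continuation is Weiner's; we continue in the position of the insertions instead of the weight. The link between welding and highest weight representations goes back to Kirillov and Neretin \cite{Kirillov,Neretin}. Proposition \ref{expect} is a variant of the method of Fewster and Hollands \cite{FH19}, who compute expectations of exponentials of the stress-energy field by combining Ward identities with welding. Averaging over a circle that passes through two opposite wedges is familiar from the edge-of-the-wedge theorem \cite{Rudin}, and Lemma \ref{span} uses positivity of the energy in the manner of Reeh--Schlieder and Borchers. What appears to be new is formula (\ref{main}) and its use for local equivalence.

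\section{Preliminaries}

Scalar products are linear in the second variable. A pair $(c,h)$ with $c>0$ is {\it admissible} if the relations
\[
[L_n,L_m]=(n-m)L_{n+m}+\frac{c}{12}(n^3-n)\delta_{n,-m}\one\qquad(n,m\in\ZZ)
\]
have a representation on a scalar product space in which $L_{-n}$ is adjoint to $L_n$, and which is generated by a unit vector $\Psi$ with $L_0\Psi=h\Psi$ and $L_n\Psi=0$ for $n>0$. Its completion $\hh_{c,h}$ is separable, and $L_0\geq0$. From the classification of admissible pairs \cite{KR} we need only that $(c,0)$ is admissible whenever $(c,h)$ is. For $h=0$ we write $\Omega$ instead of $\Psi$.

We identify a smooth function $v(z)=\sum_n v_nz^{n+1}$ on $S^1$ with the complex vector field $v(z)\frac{d}{dz}$; primes denote derivatives with respect to $z$. The field is {\it real} if $v=izf$ with $f$ real valued, and then $\Exp(v)\in\diff$ denotes its flow at time one. We write $\vect(I)$ for the real fields with support in $I$, and define $\gamma_*v$ by $(\gamma_*v)(\gamma(z))=\gamma'(z)v(z)$.

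The following facts are standard; see \cite{GW,TL,FH05}, or the summary in \cite[Section 2]{FH19}. The series $L(v)=\sum_nv_nL_n$ converges on the space $\dd=\bigcap_k{\rm Dom}(L_0^k)$ of smooth vectors, maps it into itself, and satisfies
\begin{equation}\label{comm}
[L(v),L(w)]=L(v'w-vw')+c\,\sigma(v,w)\one,\qquad \sigma(v,w)=\frac{1}{24\pi i}\oint v'''w\,dz .
\end{equation}
For real $v=izf$ the operator $L(v)$ is essentially skew-adjoint on $\dd$. Its closure, denoted by the same symbol, is $i$ times the stress-energy field $T_{c,h}(f)$. The strongly continuous irreducible projective representation $U=U_{c,h}$ satisfies $U(\Exp(v))=e^{L(v)}$ up to a phase. The operators $U(\gamma)$ preserve $\dd$, and for every complex field $v$ one has on $\dd$
\begin{equation}\label{cov}
U(\gamma)L(v)U(\gamma)^*=L(\gamma_*v)+c\,r(\gamma,v)\one,\qquad r(\gamma,v)=\frac1{24\pi i}\oint (S\gamma)\,v\,dz,
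\end{equation}
where $S\gamma$ is the Schwarzian derivative. It will be important that the scalar term does not depend on $h$.

We use two more known facts. First, if $\overline I\subset J\Subset S^1$, then each element of $G_I$ is a limit of finite products of elements of $\Exp(\vect(J))$ \cite[Section V.2]{Loke}. Second, for $h=0$ the algebras
\[
{\mathcal A}_c(I)=\{e^{L(v)}\mid v\in\vect(I)\}''
\]
form a conformal net \cite[Section 2.4]{Carpi}, and are therefore type III factors \cite{GF}.

The easy half of the theorem is the following well-known observation (compare \cite[Lemma 2.1]{Weiner}). We include a proof for completeness.

\begin{lemma}\label{charge}
If a unitary $W$ satisfies (\ref{loceq}) for one interval $I$, then $c=\tilde c$.
\end{lemma}

\begin{proof}
Let $\tilde L$ refer to $(\tilde c,\tilde h)$. For $v\in\vect(I)$ the groups $We^{tL(v)}W^*$ and $e^{t\tilde L(v)}$ differ by a continuous character of $\RR$, so $WL(v)W^*=\tilde L(v)+\lambda(v)\one$ with $\lambda(v)\in i\RR$. For real $v,w$, the sum and the commutator of $L(v)$ and $L(w)$, taken on their natural domains, are skew-symmetric extensions of operators that are essentially skew-adjoint on $\dd$. Their closures are thus $L(v+w)$ and the right hand side of (\ref{comm}). The same holds for $\tilde L$. Conjugating by $W$, we find that $\lambda$ is linear and
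\[
\lambda(v'w-vw')=(\tilde c-c)\,\sigma(v,w).
\]
We extend $\lambda$ and this identity to complex fields supported in $I$. Taking $v=1$ near the support of $w$ gives $\lambda(w')=0$ for all $w$. Taking $v=z$ there gives $\lambda(2w-(zw)')=0$. Hence $\lambda=0$. Since $\sigma$ does not vanish on all pairs of fields supported in $I$, we get $c=\tilde c$.
\end{proof}

\section{Decomposition of vector fields using welding}

Let $\hat\CC$ be the Riemann sphere, $D_+=\{|z|\leq1\}$ and $D_-=\{|z|\geq1\}\cup\{\infty\}$. We call a field $v$ {\it inner} if $v_n=0$ for $n<-1$, and {\it outer} if $v_n=0$ for $n>1$. These are the fields that extend holomorphically, as vector fields, to the interior of $D_+$ and of $D_-$, respectively.

The conformal welding theorem says the following. For each $\gamma\in\diff$ there is a unique pair of smooth embeddings $u_\pm:D_\pm\to\hat\CC$, holomorphic in the interiors, which map onto the closed inside and the closed outside of a smooth Jordan curve $\Gamma$ and satisfy
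\[
u_+=u_-\circ\gamma\ \text{ on } S^1,\qquad u_-(z)=z+O(1/z)\ \text{ as } z\to\infty .
\]
If $\gamma$ depends smoothly on a real parameter, so do the boundary values of $u_\pm$. For these statements see \cite[Section 3.1]{HT}. The smooth dependence can also be seen from \cite[Section 3.1]{FH19}, where $u_-|_{S^1}=(\one+K_\gamma)^{-1}z$ for an integral operator $K_\gamma$ whose kernel is smooth and depends smoothly on $\gamma$.

\begin{lemma}\label{split}
Let $\gamma\in\diff$ and $0<|a|<1$. Every field $w$ can be written as $w=\gamma_*v_+-v_-$, where $v_+$ is inner, $v_-$ is outer, $v_+(a)=v_-(1/a)=0$, and $v_+'(a)+v_-'(1/a)$ equals
\begin{equation}\label{b}
b(a)=\frac1{2\pi i}\oint w(x)\,u_-'(x)^2\left(\frac1{u_-(x)-u_+(a)}-\frac1{u_-(x)-u_-(1/a)}\right)^{2}dx .
\end{equation}
If $\gamma$ depends smoothly on a parameter, then $b(a)$ and $r(\gamma,v_+)$ depend continuously on it.
\end{lemma}

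\begin{proof}
Transport $w$ to $\Gamma$ by setting $\omega(u_-(x))=u_-'(x)w(x)$, and consider the Cauchy integral
\[
V(\zeta)=\frac1{2\pi i}\oint_\Gamma\frac{\omega(\eta)}{\eta-\zeta}\,d\eta\qquad(\zeta\notin\Gamma).
\]
By the Plemelj formulas, $V$ extends continuously to $\Gamma$ from the outside and from the inside, with the smooth boundary values
\begin{equation}\label{plemelj}
V_-(\zeta)=\frac1{2\pi i}\oint_\Gamma\frac{\omega(\eta)-\omega(\zeta)}{\eta-\zeta}\,d\eta,\qquad V_+=V_-+\omega .
\end{equation}
Put $p=u_+(a)$ and $q=u_-(1/a)$. Let $\ell$ be the polynomial of degree at most one that agrees with $V$ at $p$ and $q$, and define
\[
v_\pm=\frac{(V-\ell)\circ u_\pm}{u_\pm'} .
\]
Then $v_+$ is inner, $v_-$ is outer because it is $O(z)$ at infinity, and $v_+(a)=v_-(1/a)=0$. From $u_+=u_-\circ\gamma$ we get $\gamma_*v_+=((V_+-\ell)\circ u_-)/u_-'$, so $\gamma_*v_+-v_-=(\omega\circ u_-)/u_-'=w$. Moreover
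\[
v_+'(a)+v_-'(1/a)=V'(p)+V'(q)-2\,\frac{V(p)-V(q)}{p-q}
=\frac1{2\pi i}\oint_\Gamma\omega(\eta)\Big(\frac1{\eta-p}-\frac1{\eta-q}\Big)^2d\eta,
\]
which is (\ref{b}). The last claim follows from these formulas, since the integrand of (\ref{plemelj}), pulled back to $S^1\times S^1$ by $u_-$, is jointly smooth in both variables and the parameter.
\end{proof}

\section{Dependence of expectations on the insertion point}

From now on until the final theorem, $(c,h)$ is a fixed admissible pair. We distinguish the representations with weights $h$ and $0$ by an index when necessary. For $|a|<1$ let
\[
\Psi_a=\sum_{k\geq0}\frac{a^k}{k!}L_{-1}^k\Psi .
\]
The terms are orthogonal eigenvectors of $L_0$, and $\|L_{-1}^k\Psi\|^2=k!\,2h(2h+1)\cdots(2h+k-1)$. So the series converges in the graph norm of every power of $L_0$, and
\begin{equation}\label{kernel}
\Psi_a\in\dd,\qquad\langle\Psi_{a'},\Psi_a\rangle=(1-\overline{a'}a)^{-2h}.
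\end{equation}
All powers are principal branches. For $h=0$ we have $\Psi_a=\Omega$.

\begin{lemma}\label{ward}
Let $0<|a|<1$ and $\xi\in\dd$.
\begin{itemize}
\item[i)] If $v$ is inner and $v(a)=0$, then $L(v)\Psi_a=h\,v'(a)\Psi_a$.
\item[ii)] If $v$ is outer and $v(1/a)=0$, then $\langle\Psi_{\bar a},L(v)\xi\rangle=-h\,v'(1/a)\langle\Psi_{\bar a},\xi\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
For $n\geq-1$ the relation $[L_n,L_{-1}]=(n+1)L_{n-1}$ gives
\[
L_ne^{aL_{-1}}=e^{aL_{-1}}\sum_{j=0}^{n+1}\binom{n+1}{j}a^jL_{n-j}
\]
as power series in $a$. Hence $L_n\Psi_a=a^{n+1}\partial_a\Psi_a+h(n+1)a^n\Psi_a$. Summing over $n$, we get $L(v)\Psi_a=v(a)\partial_a\Psi_a+hv'(a)\Psi_a$ for every inner $v$, which proves i).

For ii), the adjoint of $L(v)$ acts on $\dd$ as $L(v^\dagger)$, where $v^\dagger(z)=z^2\,\overline{v(1/\bar z)}$. This field is inner, vanishes at $\bar a$ and has derivative $-\overline{v'(1/a)}$ there, so i) applies.
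\end{proof}

Let $I_0=\{z\in S^1\mid{\rm Re}\,z>0\}$. Given $w_1,\ldots,w_n\in\vect(I_0)$, put
\[
A_h=e^{L^h(w_n)}\cdots e^{L^h(w_1)},\qquad A_0=e^{L^0(w_n)}\cdots e^{L^0(w_1)} .
\]
Choose a closed arc $E\subset I_0$ that contains the supports of the $w_j$ and is invariant under $z\mapsto1/z$.

\begin{proposition}\label{expect}
There is a holomorphic function $B$ on $\hat\CC\setminus E$ with $B(1/a)=B(a)$ and $B(-1)=0$ such that
\begin{equation}\label{factor}
(1-a^2)^{2h}\,\langle\Psi_{\bar a},A_h\Psi_a\rangle=e^{hB(a)}\,\langle\Omega,A_0\Omega\rangle\qquad(|a|<1).
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$, take $B=0$ and use (\ref{kernel}). Assume (\ref{factor}), and let $w$ be one more real field supported in $E$. The unitary $A_h(t)=e^{tL^h(w)}A_h$ represents the diffeomorphism $\gamma_t=\Exp(tw)\circ\Exp(w_n)\circ\cdots\circ\Exp(w_1)$. Fix $0<|a|<1$ and set
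\[
M_h(t)=(1-a^2)^{2h}\langle\Psi_{\bar a},A_h(t)\Psi_a\rangle,\qquad M_0(t)=\langle\Omega,A_0(t)\Omega\rangle .
\]
Apply Lemma \ref{split} to $\gamma_t$ and $w$. Write $b_t(a)$ for the number (\ref{b}), and $r_t=r(\gamma_t,v_+)$; neither depends on $h$. By (\ref{cov}) we have on $\dd$
\[
L(w)A_h(t)=A_h(t)\big(L(v_+)-c\,r_t\one\big)-L(v_-)A_h(t).
\]
Lemma \ref{ward}, applied for the weights $h$ and $0$, now gives
\[
\frac{dM_h}{dt}=\big(h\,b_t(a)-c\,r_t\big)M_h,\qquad \frac{dM_0}{dt}=-c\,r_t\,M_0 .
\]
The coefficients are continuous in $t$, and $M_h(0)=e^{hB(a)}M_0(0)$. Therefore
\[
M_h(1)=e^{h\hat B(a)}M_0(1),\qquad\text{where}\quad\hat B(a)=B(a)+\int_0^1b_t(a)\,dt .
\]

It remains to continue $b_t$. As $\gamma_t$ is the identity outside $E$, its welding maps $u_{t,\pm}$ agree on $S^1\setminus E$. By Morera's theorem they join to a holomorphic map $u_t:\hat\CC\setminus E\to\hat\CC$. Its values avoid $u_{t,-}(E)$, and by the maximum principle it is jointly continuous in $t$ and the point. Since $w$ is supported in $E$, formula (\ref{b}) reads
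\[
b_t(a)=\frac1{2\pi i}\int_E w(x)\,u_{t,-}'(x)^2\left(\frac1{u_{t,-}(x)-u_t(a)}-\frac1{u_{t,-}(x)-u_t(1/a)}\right)^{2}dx .
\]
The right hand side is defined for all $a\in\hat\CC\setminus E$. It is continuous in $(t,a)$, holomorphic in $a$, unchanged by $a\mapsto1/a$, and zero at $a=-1$. So $\hat B$ has the required properties. The case $a=0$ of (\ref{factor}) follows by continuity.
\end{proof}

For $|\varphi|<\pi/2$, let $\psi_\varphi=\Psi_a/\|\Psi_a\|$ with $a=i\tan(\varphi/2)$.

\begin{corollary}\label{mean}
Formula (\ref{main}) holds for all $w_1,\ldots,w_n\in\vect(I_0)$.
\end{corollary}

\begin{proof}
The map $a(s)=\frac{s-1}{s+1}$ sends the closed unit disc onto $\{{\rm Re}\,a\leq0\}\cup\{\infty\}$, which does not meet $E$. Also $a(0)=-1$ and $a(-s)=1/a(s)$. Thus
\[
F(s)=(1+s^2)^{2h}\,e^{hB(a(s))}\,\langle\Omega,A_0\Omega\rangle
\]
is even, holomorphic for $|s|<1$ and continuous for $|s|\leq1$. By the mean value property,
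\[
\langle\Omega,A_0\Omega\rangle=F(0)=\frac1\pi\int_{-\pi/2}^{\pi/2}F(e^{i\varphi})\,d\varphi .
\]
For $s=e^{i\varphi}$ with $|\varphi|<\pi/2$ we have $a=a(s)=i\tan(\varphi/2)$ and $1+s^2=2e^{i\varphi}\cos\varphi$. By (\ref{kernel}) and (\ref{factor}),
\[
e^{hB(a)}\langle\Omega,A_0\Omega\rangle=\Big(\frac{1+|a|^2}{1-|a|^2}\Big)^{2h}\langle\psi_{-\varphi},A_h\psi_\varphi\rangle=(\cos\varphi)^{-2h}\langle\psi_{-\varphi},A_h\psi_\varphi\rangle .
\]
Hence $F(e^{i\varphi})=4^he^{2ih\varphi}\langle\psi_{-\varphi},A_h\psi_\varphi\rangle$.
\end{proof}

\section{Proof of local equivalence}

For $I\Subset S^1$, let $\xx_I$ be the space of bounded operators $X:\hh_{c,0}\to\hh_{c,h}$ such that
\[
Xe^{L^0(v)}=e^{L^h(v)}X\qquad\text{for all } v\in\vect(I).
\]
Let $\kk_I\subset\hh_{c,h}$ be the closed span of their ranges. Our aim is to find a unitary in $\xx_I$.

\begin{lemma}\label{nonzero}
$\xx_{I_0}\neq\{0\}$.
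\end{lemma}

\begin{proof}
Consider the group algebra of the free group with one generator for each $v\in\vect(I_0)$. Sending this generator to $e^{L^h(v)}$ and to $e^{L^0(v)}$ defines $*$-representations $\pi_h$ and $\pi_0$. By Corollary \ref{mean} and linearity, (\ref{main}) holds with $A_h=\pi_h(x^*x)$ and $A_0=\pi_0(x^*x)$ for each element $x$ of the algebra. The Cauchy--Schwarz inequality then gives
\[
\|\pi_0(x)\Omega\|^2\leq\frac{4^h}{\pi}\int_{-\pi/2}^{\pi/2}\|\pi_h(x)\psi_\varphi\|^2\,d\varphi .
\]
Regard $\psi$ as a vector in $L^2((-\frac\pi2,\frac\pi2);\hh_{c,h})$, on which $\pi_h$ acts pointwise. The inequality shows that $\pi_h(x)\psi\mapsto\pi_0(x)\Omega$ defines a bounded nonzero intertwiner on the cyclic subspace of $\psi$. Extend it by zero on the orthogonal complement. The $L^2$ space is a direct sum of copies of $\pi_h$, and the intertwiner is nonzero on at least one of them. The adjoint of this restriction belongs to $\xx_{I_0}$.
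\end{proof}

\begin{lemma}\label{span}
$\kk_I=\hh_{c,h}$ for every $I\Subset S^1$.
\end{lemma}

\begin{proof}
Clearly $I\subset J$ implies $\kk_J\subset\kk_I$. Since the scalar in (\ref{cov}) is the same in both representations, $U_{c,h}(\gamma)\,\xx_I\,U_{c,0}(\gamma)^*=\xx_{\gamma(I)}$. Therefore
\begin{equation}\label{Kcov}
U_{c,h}(\gamma)\kk_I=\kk_{\gamma(I)} .
\end{equation}

We claim that $\kk_J\subset\kk_I$ whenever $I$ is strictly shorter than $J$. Indeed, in this case $I\subset e^{it}J$ for all $t$ in some open interval, and for these $t$ we have $e^{itL_0}\kk_J\subset\kk_I$. Let $\xi\in\kk_J$ and $\eta\perp\kk_I$. As $L_0\geq0$, the function $t\mapsto\langle\eta,e^{itL_0}\xi\rangle$ is continuous on the closed upper half plane and holomorphic in its interior. It vanishes on a real interval, hence everywhere. Setting $t=0$ proves the claim.

Now let $I$ and $J$ be arbitrary. Choose an interval $J_1$, shorter than $J$, whose closure is disjoint from $\overline I$. Some diffeomorphism makes $I$ shorter than $J_1$, so the claim and (\ref{Kcov}) give $\kk_J\subset\kk_{J_1}\subset\kk_I$. Thus $\kk_I$ does not depend on $I$. It is invariant under $U_{c,h}$ by (\ref{Kcov}) and nonzero by Lemma \ref{nonzero}. By irreducibility it is the whole space.
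\end{proof}

\begin{proposition}\label{unitary}
For every $I\Subset S^1$ the space $\xx_I$ contains a unitary operator.
\end{proposition}

\begin{proof}
Take a maximal family of nonzero partial isometries $V_j\in\xx_I$ with mutually orthogonal ranges. It is at most countable. The projection $Q=\one-\sum_jV_jV_j^*$ commutes with $e^{L^h(v)}$ for all $v\in\vect(I)$. If $Q\neq0$, then by Lemma \ref{span} there is an $X\in\xx_I$ with $QX\neq0$, and the partial isometry in the polar decomposition of $QX$ enlarges the family. So $Q=0$.

The projections $V_j^*V_j$ lie in ${\mathcal A}_c(I)'$, a type III factor on a separable space. In such a factor all nonzero projections are equivalent, and we can write $\one=\sum_jP_j$ with nonzero orthogonal projections $P_j$, one for each index $j$. Choose $Z_j\in{\mathcal A}_c(I)'$ with $Z_j^*Z_j=P_j$ and $Z_jZ_j^*=V_j^*V_j$. Then $\sum_jV_jZ_j$ is a unitary in $\xx_I$.
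\end{proof}

\begin{theorem}
For admissible pairs $(c,h)$ and $(\tilde c,\tilde h)$, the representations $U_{c,h}$ and $U_{\tilde c,\tilde h}$ are locally equivalent if and only if $c=\tilde c$. In that case the unitary $W_I$ in (\ref{loceq}) can be chosen so that $W_IT_{c,h}(f)W_I^*=T_{c,\tilde h}(f)$ for all $f\in C^\infty(S^1,\RR)$ supported in $I$.
\end{theorem}

\begin{proof}
Necessity is Lemma \ref{charge}. Suppose $c=\tilde c$, let $I\Subset S^1$, and choose $J\Subset S^1$ containing $\overline I$. Apply Proposition \ref{unitary} on $J$ to the weights $h$ and $\tilde h$. This gives unitaries $X$ and $\tilde X$, and $W_I=\tilde XX^*$ satisfies
\[
W_I\,e^{L^h(v)}\,W_I^*=e^{L^{\tilde h}(v)}\qquad(v\in\vect(J)).
\]
Passing to generators gives the statement about the stress-energy fields. It also follows that (\ref{loceq}) holds for finite products of elements of $\Exp(\vect(J))$. By strong continuity it holds for their limits, and these include all of $G_I$.
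\end{proof}

\end{document}
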